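\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\St}{\mathcal{S}_{\vartheta}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\begin{document}

\title[Compactness via the Berezin transform along a graph]{Compact operators on modulation spaces via the Berezin transform along a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the bounded and the compact operators from a pullback modulation space $M^{p,q}_{m,\chi}$ to $M^{p,q}_m$. Stockdale and Waters derived compactness from two hypotheses on the Gabor matrix: an integrable envelope about the graph of $\chi$, and decay in every tube around that graph. We weaken the first to a condition that is necessary. We show that the second need only be checked on the graph itself when $\chi$ is nondegenerate, as every symplectic bi-Lipschitz map is, and we prove essential norm estimates of optimal order. For Fourier integral operators, we lower the required symbol regularity from $S>s+2n$ to the sharp value $S=s+n|1/p-1/q|$ and characterize compactness for every tame phase.
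\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Many operators of time-frequency analysis move a wave packet centered at $z\in\R^{2n}$ to the vicinity of a point $\chi(z)$. Gr\"ochenig \cite{G2006} proved this for Sj\"ostrand's class of pseudodifferential operators, where $\chi$ is the identity. Cordero, Nicola, and Rodino \cite{CNR} proved it for Fourier integral operators, where $\chi$ is symplectic and usually nonlinear. In both cases the Gabor matrix
$$
K_T(w,z):=\langle T\pi(z)g_1,\pi(w)g_2\rangle
$$
is small away from the graph of $\chi$.

Stockdale and Waters \cite{SW} took this property as a hypothesis. They call $T$ \emph{localized} if $|K_T(w,z)|\le L(w-\chi(z))$ for some $L\in L^1_\nu(\R^{2n})$, and \emph{weakly compact} if $K_T$ vanishes at infinity in every tube $\{|w-\chi(z)|\le r\}$. Their main result is the following; the notation is explained in Section \ref{Main}.

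\begin{thmA}
Let $p,q\in[1,\infty)$, let $g_1,g_2\in\St(\R^n)\setminus\{0\}$, let $\chi$ be a bi-Lipschitz diffeomorphism of $\R^{2n}$, and let $m$ be moderate with respect to an admissible weight $\nu$. Every localized operator is bounded from $M^{p,q}_{m,\chi}(\R^n)$ to $M^{p,q}_m(\R^n)$, and is compact if it is weakly compact.
\end{thmA}

\noindent For $p=q$, Fern\'andez, Galbis, and Primo \cite{FGP} had proved a discrete version, in which decay along every translate of the graph characterizes the compact localized matrices.

When $\chi$ is the identity and $p=q$, more is known from operator theory on Fock spaces. Let $\varphi$ be the Gaussian. Under the Bargmann transform, a theorem of Bauer and Isralowitz \cite{BI} reads as follows.

\begin{thmB}
Let $p\in(1,\infty)$. A bounded operator $T$ on $M^{p,p}(\R^n)$ is compact if and only if it lies in the closed algebra generated by the anti-Wick operators with bounded symbols and $\langle T\pi(z)\varphi,\pi(z)\varphi\rangle\to0$ as $z\to\infty$.
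\end{thmB}

\noindent Versions with localization hypotheses appear in \cite{XZ,IMW,BM}. Related criteria come from Werner's Tauberian theorem \cite{W,LS} and from band-dominated operators \cite{FH}. On $L^2$, a linear symplectic $\chi$ can be reduced to the identity by a metaplectic operator; see also \cite{DWZ} for a related family of Toeplitz-type operators. The Tauberian approach depends on the translation invariance of the diagonal, which a nonlinear graph does not have.

We obtain a characterization in the full setting of Theorem A. Define the \emph{Berezin transform of $T$ along $\chi$} by
$$
\widetilde T(z):=\langle T\pi(z)\varphi,\pi(\chi(z))\varphi\rangle .
$$
Let $P_E^g$ be the time-frequency cutoff to a set $E$, and let $\omega_T(R)$ be the supremum of the norms $\|P^{g_2}_ETP^{g_1}_{E'}\|$ over bounded sets with $\operatorname{dist}(E,\chi(E'))\ge R$. Let $\omega^e_T(R)$ be the limit of this supremum when $E$ is required to avoid larger and larger balls. We call $T$ \emph{quasi-localized} if $\omega_T(R)<\infty$ for some $R$ and $\omega_T^e(R)\to0$ as $R\to\infty$.

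Finally, identify $\R^{2n}$ with $\C^n$. A \emph{limit map} of $\chi$ is a locally uniform limit $\psi$ of maps $\chi(a_j+\cdot)-\chi(a_j)$ with $a_j\to\infty$. We call $\chi$ \emph{nondegenerate} if there is no limit map for which $\det(\partial\psi_j/\partial z_k)$ vanishes almost everywhere.

\begin{thm}\label{MainThm}
Let $p,q,g_1,g_2,\chi,\nu,m$ be as in Theorem A, and let $T:\St(\R^n)\to\St'(\R^n)$ be linear and continuous. Boundedness and compactness refer to maps from $M^{p,q}_{m,\chi}(\R^n)$ to $M^{p,q}_m(\R^n)$.
\begin{enumerate}
\item $T$ is bounded if and only if $\omega_T(R)<\infty$ for some $R$ and $K_T$ is bounded on every tube. It is compact if and only if it is quasi-localized and weakly compact.
\item Let $\chi$ be nondegenerate and $g_1=g_2=\varphi$. Then $T$ is bounded if and only if $\omega_T(R)<\infty$ for some $R$ and $\widetilde T$ is bounded. It is compact if and only if it is quasi-localized and
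$$
\lim_{z\to\infty}\widetilde T(z)=0 .
$$
For bounded $T$, the last equivalence holds with arbitrary $g_1,g_2$.
\item Every localized operator is bounded and quasi-localized, and every symplectic $\chi$ is nondegenerate.
\end{enumerate}
\end{thm}

\noindent Parts (1) and (3) contain Theorem A. By parts (2) and (3), an operator localized along a symplectic map is compact exactly when the single function $\widetilde T$ vanishes at infinity. To our knowledge, this is new for nonlinear $\chi$ even on $L^2(\R^n)$. The map $\chi$ is symplectic in every application in \cite{SW}, so the criterion covers the $\tau$-pseudodifferential, three-parameter, and Fourier integral operators treated there.

\begin{rem}
Quasi-localization is modeled on Roe's quasi-locality in coarse geometry. Lemma \ref{Measure} adapts the level set argument of \v Spakula and Tikuisis \cite{ST} (see also \cite{SZ,O}) and the averaging over characters used for band-dominated operators \cite{RRS}. Limit maps are the analogue of the limit operators of \cite{RRS}.

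The passage from the graph to the tubes rests on a two-constants inequality for totally real sets. For smooth submanifolds such inequalities are classical; see \cite{SaZ,Su}. Limit maps are only Lipschitz, so we prove a version that is stable under uniform perturbations (Lemma \ref{TwoConstants}). The idea of deforming a contour against a Gaussian factor comes from Baouendi and Treves \cite{BT}.
\end{rem}

\subsection{Norm estimates and sharpness}
Theorem \ref{MainThm} has a quantitative form. We write $\|T\|_e$ for the distance from $T$ to the compact operators.

\begin{thm}\label{QuantThm}
In the setting of Theorem \ref{MainThm}, let $g_1=g_2=\varphi$ and let $\chi$ be symplectic. There is a constant $C$, independent of $T$ and of $R\ge1$, such that
$$
\|T\|\le C\omega_T(R)+e^{CR^2}\sup_{z}|\widetilde T(z)|
$$
and, if $T$ is bounded,
\begin{equation}\label{EssEst}
\|T\|_e\le C\omega^e_T(R)+e^{CR^2}\limsup_{z\to\infty}|\widetilde T(z)| .
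\end{equation}
If $\chi$ is only nondegenerate, then \eqref{EssEst} holds with $R^2\log(2R)$ in place of $R^2$. Conversely, $\omega_T^e(R)+\limsup|\widetilde T|\le C\|T\|_e$.
\end{thm}

\begin{thm}\label{SharpThm}
\leavevmode
\begin{enumerate}
\item Suppose that $n=1$ or that $\chi$ is linear. If $\chi$ is degenerate, then there is a noncompact localized operator $T$ with $\widetilde T(z)\to0$.
\item Let $p=q=2$ and $m\equiv1$. For $\chi$ the identity, $R^2$ cannot be replaced in \eqref{EssEst} by a function that is $o(R^2)$. There is a nondegenerate $\chi$ on $\R^2$ for which it cannot be replaced by a function that is $o(R^2\log R)$.
\end{enumerate}
\end{thm}

\noindent For $n=1$, degeneracy means that some limit map has the form $z\mapsto c\bar z$. Thus the planar maps for which $\widetilde T$ detects compactness are completely determined. We do not claim that nondegeneracy is necessary for nonlinear maps when $n\ge2$.

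\subsection{Fourier integral operators}
Let $\Phi$ be a tame phase with canonical transformation $\chi$, and put
$$
T_{\sigma,\Phi}f(x)=\int_{\R^n}\sigma(x,\eta)e^{2\pi i\Phi(x,\eta)}\widehat f(\eta)\,d\eta .
$$
Let $m$ be $\nu_s$-moderate. It is shown in \cite{SW} that if $\sigma\in M^{\infty,1}_{1\otimes\nu_S}$ with $S>s+2n$, then $T_{\sigma,\Phi}$ maps $M^{p,q}_{m,\chi}$ to $M^{p,q}_m$, and does so compactly when $V_\varphi\sigma$ vanishes at infinity. We find the exact threshold for $S$ and prove the converse of the compactness statement.

\begin{thm}\label{FIOThm}
Let $p,q\in[1,\infty)$ and $s\ge0$, let $m$ be $\nu_s$-moderate, and let $\Phi$ be tame. If $\sigma\in M^{\infty,1}_{1\otimes\nu_S}(\R^{2n})$ with
$$
S= s+n\Big|\frac1p-\frac1q\Big| ,
$$
then $T_{\sigma,\Phi}:M^{p,q}_{m,\chi}(\R^n)\to M^{p,q}_m(\R^n)$ is bounded and quasi-localized (with Gaussian windows), and the following are equivalent:
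\begin{enumerate}
\item $T_{\sigma,\Phi}$ is compact;
\item $V_\varphi\sigma$ vanishes at infinity on $\R^{4n}$;
\item $\widetilde T_{\sigma,\Phi}$ vanishes at infinity on $\R^{2n}$.
\end{enumerate}
For every smaller $S\ge0$, boundedness fails for some such $m$, $\Phi$, and $\sigma$.
\end{thm}

\noindent Boundedness on $M^{p,p}$ for $\sigma\in M^{\infty,1}$ is known; see \cite{CN}. A characterization of compactness in terms of the symbol was given in \cite{FGP} for quadratic phases. Sharp conditions for boundedness on the usual spaces $M^{p,q}$, which is a different problem, are studied in \cite{CN,GZ}.

Theorem \ref{FIOThm} cannot be deduced from Theorem A. Its last assertion, with $s=S=0$ and $p\neq q$, gives a symbol in $M^{\infty,1}$ whose operator is not localized along $\chi$, although it is quasi-localized on every $M^{p,p}$.

Section \ref{Main} contains the definitions and the proofs of Theorems \ref{MainThm}, \ref{QuantThm}, and \ref{SharpThm}. Theorem \ref{FIOThm} is proved in Section \ref{Apps}.

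\section{Compactness of quasi-localized operators on pullback modulation spaces}\label{Main}

For $z=(x,\xi)$, set $\pi(z)f(t)=e^{2\pi i\xi\cdot t}f(t-x)$ and $V_gf(z)=\langle f,\pi(z)g\rangle$. Let $\varphi(t)=2^{n/4}e^{-\pi|t|^2}$; we use the same letter for the normalized Gaussian on $\R^{2n}$. The Banach space $\St=\St(\R^n)$ consists of the $f\in L^2$ with $\int|V_\varphi f(z)|e^{|z|}\,dz<\infty$, and $\St'$ is its antidual. The operators $\pi(z)$ act strongly continuously on $\St$ with norm at most $e^{|z|}$. We normalize all windows in $L^2$. For $f,g\in\St$ we then have, with convergence in $\St$,
\begin{equation}\label{Inversion}
f=\int_{\R^{2n}}V_gf(z)\,\pi(z)g\,dz .
\end{equation}

A weight $\nu$ is admissible if it is continuous, submultiplicative, and even in each coordinate, with $\nu(0)=1$ and $\nu(kz)^{1/k}\to1$ for each $z$. An example is $\nu_s(z)=(1+|z|)^s$ with $s\geq0$. A weight $m$ is $\nu$-moderate if $m(z+w)\lesssim m(z)\nu(w)$. Let $Y=L^{p,q}_m(\R^{2n})$, with the $L^p$ norm taken in $x$ and then the $L^q$ norm in $\xi$. The space $X_\chi=M^{p,q}_{m,\chi}(\R^n)$ consists of the $f\in\St'$ with
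$$
\|f\|_{X_\chi}:=\|V_\varphi f\circ\chi^{-1}\|_Y<\infty .
$$
We write $X=M^{p,q}_m(\R^n)$ for the case where $\chi$ is the identity.

Throughout, $\lambda\ge1$ is a Lipschitz constant for both $\chi$ and $\chi^{-1}$, $B_r$ is the closed ball of radius $r$ about $0$ in $\R^{2n}$, and $\nu(B_r)=\int_{B_r}\nu$. Constants may depend on $n,p,q,g_1,g_2,\chi,\nu,m$. They do not depend on $T,R,r,\rho$ unless this is indicated.

We use the following facts from \cite[Section 2]{SW} and \cite[Chapter 11]{G2001}. The space $X_\chi$ is complete, the inclusions $\St\subseteq X_\chi\subseteq\St'$ are continuous, and the first has dense range. Any nonzero window in $\St$ gives an equivalent norm. For $\epsilon>0$ and $f,g\in\St$,
\begin{equation}\label{Basic}
\nu(z)\le C_\epsilon e^{\epsilon|z|},\qquad |V_gf(z)|\lesssim\|f\|_{\St}\|g\|_{\St}e^{-|z|},\qquad \|H*L\|_Y\lesssim\|H\|_Y\|L\|_{L^1_\nu}.
\end{equation}
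In particular, $|\langle\pi(z)g,\pi(\chi^{-1}(w))\varphi\rangle|\lesssim e^{-|w-\chi(z)|/\lambda}$ for a fixed window $g$. Together with \eqref{Inversion}, \eqref{Basic}, and H\"older's inequality, this gives
\begin{equation}\label{Synthesis}
\begin{gathered}
\Big\|\int H(z)\pi(z)g\,dz\Big\|_{X_\chi}\lesssim\|H\circ\chi^{-1}\|_Y,\\
\|\pi(z)g\|_{X_\chi}\lesssim m(\chi(z)),\qquad m(w)|V_gh(w)|\lesssim\|h\|_X .
\end{gathered}
\end{equation}

For a bounded Borel set $E$, put $P^g_Ef=\int_EV_gf(z)\pi(z)g\,dz$. These operators map $\St'$ into $\St$, and by \eqref{Synthesis} they are uniformly bounded on $X$ and on $X_\chi$. By density, $P^g_{B_j}\to I$ strongly on both spaces.

Let $T:\St\to\St'$ be linear and continuous. Then $K_T$ is continuous,
\begin{equation}\label{Apriori}
|K_T(w,z)|\le C_Te^{|w|+|z|},
\end{equation}
and
\begin{equation}\label{Cutoff}
P^{g_2}_ETP^{g_1}_{E'}f=\int_E\Big(\int_{E'}K_T(w,z)V_{g_1}f(z)\,dz\Big)\pi(w)g_2\,dw .
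\end{equation}

\begin{defin}
For $R,\rho\ge0$, let $\omega_T(R,\rho)$ be the supremum of $\|P^{g_2}_ETP^{g_1}_{E'}\|_{X_\chi\to X}$ over bounded Borel sets with $\operatorname{dist}(E,\chi(E'))\ge R$ and $E\subseteq\{|w|\ge\rho\}$. For $r\geq0$, let
$$
\kappa_T(r,\rho)=\sup\{|K_T(w,z)|:|w-\chi(z)|\le r,\ |w|\ge\rho\}.
$$
The values at $\rho=0$ are denoted by $\omega_T(R)$ and $\kappa_T(r)$, and the limits as $\rho\to\infty$ by $\omega^e_T(R)$ and $\kappa^e_T(r)$.
\end{defin}

\noindent These quantities are nonincreasing in $R$ and $\rho$, and nondecreasing in $r$. Weak compactness means that $\kappa_T^e\equiv0$.

\begin{lemma}\label{Elementary}
\leavevmode
\begin{enumerate}
\item $T$ is bounded if and only if $\omega_T(0)<\infty$, and $\|T\|\approx\omega_T(0)$.
\item If $T$ is bounded, then $\|T\|_e\approx\omega^e_T(0)$, and
$$
|K_T(w,z)|\lesssim\|T\|\,\nu(w-\chi(z)),\qquad \kappa^e_T(r)\lesssim\|T\|_e\sup_{B_r}\nu .
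$$
\item For $R\ge0$,
\begin{equation}\label{Tail}
\omega_T(R)\lesssim\sup_{\|f\|_{X_\chi}\le1}\Big\|\int_{|\cdot-\chi(z)|\ge R}|K_T(\cdot,z)|\,|V_{g_1}f(z)|\,dz\Big\|_Y .
\end{equation}
If $T$ is localized with envelope $L$, then $\omega_T(R)\lesssim\int_{|v|\ge R}L(v)\nu(v)\,dv$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the windows from the notation $P^g_E$.

(1) Uniform boundedness of the cutoffs gives $\omega_T(0)\lesssim\|T\|$. For $f\in\St$, formula \eqref{Inversion} shows that $V_\varphi(P_{B_j}TP_{B_j}f)\to V_\varphi(Tf)$ pointwise. By Fatou's lemma, $\|Tf\|_X\le\omega_T(0)\|f\|_{X_\chi}$.

(2) The pointwise bound follows from \eqref{Synthesis}. Let $Q:X_\chi\to X$ be compact. The seminorms
$$
h\mapsto\|\mathbf 1_{\{|w|\ge\rho\}}V_{g_2}h\|_Y+\sup_{|w|\ge\rho}m(w)|V_{g_2}h(w)|
$$
are uniformly bounded on $X$ and tend to zero on $\St$ as $\rho\to\infty$. They therefore tend to zero uniformly on compact subsets of $X$. By \eqref{Synthesis}, it follows that $\omega_Q^e(0)=0$ and $\kappa^e_Q\equiv0$. Applying the bounds already proved to $T-Q$, we obtain $\omega_T^e(0)\lesssim\|T\|_e$ and the estimate for $\kappa^e_T$.

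The operator $P_{B_\rho}$ maps the unit ball of $X$ into a multiple of the closed absolutely convex hull of the compact set $\{\pi(w)g_2:w\in B_\rho\}$, so it is compact. Moreover, $T-P_{B_\rho}T$ is the strong limit of $P_{B_j\setminus B_\rho}TP_{B_j}$. Hence $\|T\|_e\le\omega_T(0,\rho)$ for every $\rho$.

(3) Combine \eqref{Cutoff} with \eqref{Synthesis}. For localized $T$, substitute $u=\chi(z)$ and use the convolution inequality in \eqref{Basic}.
\end{proof}

\subsection{Reduction to a tube}
Fix $\phi\in C_c^\infty(\R^{2n})$ supported in $B_1$, with $0\le\phi\le1$ and $\phi(0)=1$. The next lemma concerns scalar measures, which is why it can be used with mixed norms and weights.

\begin{lemma}\label{Measure}
Let $\mu$ be a complex Borel measure on $\R^{2n}\times\R^{2n}$ and let $R>0$. Suppose that $|\mu(E\times E')|\le M$ for all Borel sets, and that $|\mu(E\times E')|\le\omega$ when $\operatorname{dist}(E,E')\ge R$. Then, for all $r>0$,
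$$
\Big|\int\Big(1-\phi\Big(\frac{w-u}r\Big)\Big)\,d\mu(w,u)\Big|\lesssim\omega+\frac RrM .
$$
\end{lemma}

\begin{proof}
Let $a,b$ be Borel functions bounded by $1$. Decomposing their real and imaginary parts into level sets gives $|\int a(w)b(u)\,d\mu|\le16M$. The bound improves to $16\omega$ if the sets $\{a\ne0\}$ and $\{b\ne0\}$ are at distance at least $R$.

We claim that, for $\tau\in\R^{2n}$ and $\delta=R|\tau|$,
\begin{equation}\label{Character}
\Big|\int(1-e^{i\tau\cdot(w-u)})\,d\mu\Big|\lesssim\omega+\delta M .
\end{equation}
We may assume that $0<\delta<1$. It suffices to estimate $\int(h(w)-h(u))b(u)\,d\mu$, where $b(u)=e^{-i\tau\cdot u}$ and $h(w)$ is $\cos(\tau\cdot w)$ or $\sin(\tau\cdot w)$.

Put $E_j=\{j\delta\le h<(j+1)\delta\}$ and $c_{j,k}=\int_{E_j\times E_k}b(u)\,d\mu$. The set $E_j$ is empty for $|j|>2/\delta$, and $\operatorname{dist}(E_j,E_k)\ge R$ for $|j-k|\ge2$. Replacing $h$ by $\sum_jj\delta\mathbf 1_{E_j}$ changes the integral by at most $32\delta M$, and leaves $\delta\sum_{j,k}(j-k)c_{j,k}$. Now
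$$
\sum_{j>k}(j-k)c_{j,k}=\sum_l\sum_{j\ge l>k}c_{j,k}
=\sum_lc_{l,l-1}+\sum_l\Big(\sum_{j\ge l+1,\ k\le l-1}c_{j,k}+\sum_{k\le l-2}c_{l,k}\Big).
$$
Each of the two inner sums on the right is an integral over a product of $R$-separated sets, and only $O(1/\delta)$ values of $l$ contribute. Their total is therefore $O(\omega/\delta)$. With independent random signs $\varepsilon_j$, we also have
$$
\Big|\sum_lc_{l,l-1}\Big|=\Big|\mathbb E\int\Big(\sum_j\varepsilon_j\mathbf 1_{E_j}(w)\Big)\Big(\sum_k\varepsilon_{k+1}\mathbf 1_{E_k}(u)\Big)b(u)\,d\mu\Big|\le16M .
$$
The terms with $j<k$ are treated in the same way, and \eqref{Character} follows. To finish, insert \eqref{Character} into
$$
1-\phi(v/r)=\int\widehat\phi(t)\big(1-e^{2\pi it\cdot v/r}\big)\,dt .
$$
\end{proof}

\begin{prop}\label{TubeProp}
There is $C_0\geq1$ such that, for $R\ge1$, $r\ge C_0R$, and $\rho\ge0$,
$$
\omega_T(0,\rho)\lesssim\omega_T(R,\rho)+\nu(B_r)\,\kappa_T(r,\rho).
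$$
\end{prop}

\begin{proof}
Fix $j>\rho$. Let $M$ be the supremum of $\|P_ETP_{E'}\|$ over Borel sets $E\subseteq\{\rho\le|w|\le j\}$ and $E'\subseteq B_j$. It is finite by \eqref{Synthesis}--\eqref{Cutoff}.

Fix such sets, and take $f\in X_\chi$ and $\Lambda\in X^*$ of norm one. Let $\mu$ be the image under $(w,z)\mapsto(w,\chi(z))$ of the measure
$$
\mathbf 1_E(w)\mathbf 1_{E'}(z)K_T(w,z)V_{g_1}f(z)\Lambda(\pi(w)g_2)\,dw\,dz .
$$
By \eqref{Cutoff}, $\mu(A\times A')=\Lambda(P_{E\cap A}TP_{E'\cap\chi^{-1}(A')}f)$. Thus Lemma \ref{Measure} applies with this $M$ and with $\omega=\omega_T(R,\rho)$. By \eqref{Synthesis} and \eqref{Basic},
$$
\Big|\int\phi\Big(\frac{w-u}r\Big)d\mu\Big|\lesssim\kappa_T(r,\rho)\big\||V_{g_1}f\circ\chi^{-1}|*\mathbf 1_{B_r}\big\|_Y\lesssim\nu(B_r)\kappa_T(r,\rho).
$$
Adding the two estimates and taking the supremum over $f,\Lambda,E,E'$ gives
$$
M\le C\Big(\omega_T(R,\rho)+\frac RrM+\nu(B_r)\kappa_T(r,\rho)\Big).
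$$
For $r\ge2CR$ the middle term can be absorbed. Now let $j\to\infty$.
\end{proof}

\subsection{Reduction to the graph}
Write $\|F\|_E=\sup_E|F|$, and let $\D=\{\zeta\in\C:|\zeta|\le2\}$.

\begin{lemma}\label{TwoConstants}
Let $I=[-1,1]^N$, and let $\gamma:I\to\C^N$ be continuous with $|\gamma(t)-t|<1/(8N)$ on $I$. Every entire function $F$ on $\C^N$ satisfies
$$
|F(0)|^2\le\|F\|_{\gamma(I)}\|F\|_{\D^N}.
$$
\end{lemma}

\begin{proof}
By uniform approximation we may assume that $\gamma$ is smooth. We may also assume that $\|F\|_{\D^N}=1$. For $k\ge1$, consider the entire function
$$
s_k(\zeta)=e^{-k\zeta^2}\frac{\sin k\zeta}{\pi\zeta},\qquad\text{which satisfies}\quad |s_k(x+iy)|\le ke^{-kx^2+ky^2+k|y|}.
$$

Let $f$ be entire on $\C$, and let $c_\pm$ be the polygonal path through $-1$, $-1\pm i/2$, $1\pm i/2$, and $1$. Move $[-1,1]$ to $c_-$ and split the sine into exponentials. The residue theorem gives
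$$
\int_{-1}^1fs_k\,dt=f(0)+\int_{c_+}f(\zeta)\frac{e^{-k\zeta^2+ik\zeta}}{2\pi i\zeta}\,d\zeta-\int_{c_-}f(\zeta)\frac{e^{-k\zeta^2-ik\zeta}}{2\pi i\zeta}\,d\zeta .
$$
On $c_\pm$ we have $|\zeta|\ge1/2$ and $|e^{-k\zeta^2\pm ik\zeta}|=e^{-k(x^2-y^2+|y|)}\le e^{-k/4}$. So the last two integrals are $O(e^{-k/4}\|f\|_{\D})$. Put $W_k(\zeta)=\prod_js_k(\zeta_j)$. Applying this estimate in one variable at a time, and using $\int_{-1}^1|s_k|\le2k$, we obtain
$$
\Big|F(0)-\int_IFW_k\,dt\Big|\le C_Nk^Ne^{-k/4}.
$$

The form $FW_k\,d\zeta_1\wedge\dots\wedge d\zeta_N$ is closed. Apply Stokes' theorem to the homotopy $(s,t)\mapsto t+s(\gamma(t)-t)$ on $[0,1]\times I$. Its image lies in $\D^N$, and on this image $|W_k(\zeta)|\le k^Ne^{k/4-k|\operatorname{Re}\zeta|^2}$. On the image of $[0,1]\times\partial I$ we have $|\operatorname{Re}\zeta|\ge7/8$, so $|W_k|\le k^Ne^{-k/4}$ there. It follows that
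$$
|F(0)|\le C_\gamma k^N\big(e^{k/4}\|F\|_{\gamma(I)}+e^{-k/4}\big),
$$
where $C_\gamma$ is independent of $F$ and $k$.

If $\|F\|_{\gamma(I)}=1$, there is nothing to prove. Otherwise let $\|F\|_{\gamma(I)}<\beta<1$, and apply the last inequality to $F^j$ with $k=2j\log(1/\beta)$ and $j$ large. This gives $|F(0)|^j\le2C_\gamma k^N\beta^{j/2}$. Taking $j$th roots and letting $j\to\infty$, we get $|F(0)|^2\le\beta$.
\end{proof}

Identify $(x,\xi)$ with $x+i\xi$, and let $\B_r$ be the closed ball of radius $r$ about $0$ in $\C^{2n}$. For a map $\psi$ of $\R^{2n}$, put
$$
\iota_\psi(z)=(z,\overline{\psi(z)})\in\C^{2n},\qquad\Gamma(\psi)=\iota_\psi(\R^{2n}),\qquad\partial\psi=(\partial\psi_j/\partial z_k)_{j,k}.
$$
We also write $\chi_a=\chi(a+\cdot)-\chi(a)$. We call $\chi$ symplectic if $D\chi(z)$ is a symplectic matrix for every $z$. Set $\ell(r)=1$ if $\chi$ is symplectic, and $\ell(r)=\log_2(2r)$ otherwise.

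\begin{lemma}\label{Uniform}
Every symplectic $\chi$ is nondegenerate. If $\chi$ is nondegenerate, then there are $\theta\in(0,1)$, $b\ge2$, and $\rho_0\ge0$ such that
\begin{equation}\label{UniformEq}
\|F\|_{\B_r}\le\|F\|_{\Gamma(\chi_a)\cap\B_{br}}^{\theta/\ell(r)}\,\|F\|_{\B_{br}}^{1-\theta/\ell(r)}
\end{equation}
for all entire $F$ on $\C^{2n}$, all $r\ge1$, and all $|a|\ge\rho_0$. If $\chi$ is symplectic, one can take $\rho_0=0$.
\end{lemma}

\begin{proof}
We use Hadamard's theorem that $\log\|F\|_{Z+\B_r}$ is a convex function of $\log r$. Spaces of maps carry the topology of locally uniform convergence.

\emph{Step 1: one map.} Let $\psi$ be continuous, and differentiable at a point $z_0$ with $\det\partial\psi(z_0)\ne0$. We claim that there are $\theta$, $b$, and a neighborhood of $\psi$ such that
\begin{equation}\label{UnitScale}
\|F\|_{\B_1}\le\|F\|^\theta_{\Gamma(\psi')\cap\B_b}\|F\|_{\B_b}^{1-\theta}
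\end{equation}
for all entire $F$ and all continuous $\psi'$ in that neighborhood.

Write $D\psi(z_0)z=A_1z+A_2\bar z$, so that $A_1=\partial\psi(z_0)$. The derivative of $\iota_\psi$ at $z_0$ is
$$
\mathcal L(x,\xi)=\big(x+i\xi,\ \overline{A_1}(x-i\xi)+\overline{A_2}(x+i\xi)\big).
$$
Allowing $x$ and $\xi$ to be complex extends $\mathcal L$ to a complex-linear map of $\C^{2n}$. This extension is invertible because $A_1$ is. For $t\in I=[-1,1]^{2n}$, put
$$
\gamma(t)=\delta^{-1}\mathcal L^{-1}\big(\iota_{\psi'}(z_0+\delta t)-Z\big),\qquad Z_0=\iota_\psi(z_0).
$$
Choose $\delta>0$ small, and then $\epsilon\in(0,1)$ small. Then $|\gamma(t)-t|<1/(16n)$ on $I$ whenever $|Z-Z_0|\le\epsilon$ and $|\psi'-\psi|<\epsilon$ on $z_0+\delta I$. Lemma \ref{TwoConstants}, applied to $\zeta\mapsto F(Z+\delta\mathcal L\zeta)$, gives
$$
\|F\|^2_{Z_0+\B_\epsilon}\le\|F\|_{\Gamma(\psi')\cap\B_b}\|F\|_{\B_b}
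$$
for a sufficiently large $b\ge2|Z_0|+2$. Hadamard's theorem with center $Z_0$ and radii $\epsilon$, $|Z_0|+1$, $|Z_0|+2$ now gives \eqref{UnitScale}.

Inequality \eqref{UnitScale} persists when $b$ is increased or $\theta$ is decreased. By a finite covering, it holds with fixed $\theta$ and $b$ on a neighborhood of any compact family of such maps $\psi$.

\emph{Step 2: symplectic maps.} Let $\mathcal F$ be the family of $\lambda$-Lipschitz maps $\psi$ with $\psi(0)=0$ and $D\psi$ symplectic almost everywhere. The symplectic condition prescribes the values of certain sums of $2\times2$ minors of $D\psi$. These minors converge as distributions under locally uniform convergence of $\lambda$-Lipschitz maps, because
$$
\partial_ju\,\partial_kv-\partial_ku\,\partial_jv=\partial_j(u\,\partial_kv)-\partial_k(u\,\partial_jv).
$$
Hence $\mathcal F$ is closed, and it is compact by the Arzel\`a--Ascoli theorem.

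Suppose that $Az=A_1z+A_2\bar z$ preserves the form $[z,z']=\operatorname{Im}(\bar z\cdot z')$, and that $A_1z=0$. Then $A(iz)=-iAz$, so
$$
|z|^2=[z,iz]=[Az,-iAz]=-|Az|^2 ,
$$
and $z=0$. Thus $\det\partial\psi\ne0$ almost everywhere for each $\psi\in\mathcal F$, and \eqref{UnitScale} holds uniformly on $\mathcal F$.

If $\chi$ is symplectic, its limit maps lie in $\mathcal F$, so it is nondegenerate. Moreover, $r^{-1}\chi_a(r\,\cdot)\in\mathcal F$ for all $a$ and $r$. Applying \eqref{UnitScale} to this map and to $F(r\,\cdot)$ gives \eqref{UniformEq}.

\emph{Step 3: other nondegenerate maps.} By Arzel\`a--Ascoli, the limit maps form a compact family, and any neighborhood of this family contains $\chi_a$ for all large $|a|$. Step 1 applies to each limit map by Rademacher's theorem and nondegeneracy. So \eqref{UnitScale} holds for $\psi'=\chi_a$ when $|a|\ge\rho_0$. Hadamard's theorem with radii $1,r,br$ then gives \eqref{UniformEq}, since $\log b/\log(br)\ge1/\log_2(2r)$.
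\end{proof}

To apply this to operators, we use the Bargmann description of Gaussian wave packets:
$$
\pi(z)\varphi=e^{\pi ix\cdot\xi}e^{-\pi|z|^2/2}e_z,\qquad e_z(t)=2^{n/4}e^{-\pi|t|^2+2\pi t\cdot z-\pi z\cdot z/2}.
$$
The map $z\mapsto e_z$ is continuous into $\St$ and is entire for each fixed $t$. By Morera's theorem it is entire with values in $\St$. If $g_1=g_2=\varphi$, then
$$
F_a(z,\zeta)=\langle\pi(\chi(a))^*T\pi(a)e_z,e_{\bar\zeta}\rangle
$$
is therefore entire on $\C^{2n}$, and
\begin{equation}\label{Bargmann}
|K_T(\chi(a)+w,a+z)|=|F_a(z,\bar w)|\,e^{-\pi(|z|^2+|w|^2)/2}.
\end{equation}

\begin{prop}\label{GraphProp}
Let $\chi$ be nondegenerate and $g_1=g_2=\varphi$. For $R\ge1$ and $r\ge R+\lambda+1$,
$$
\kappa^e_T(r)\le e^{Cr^2\ell(r)}\limsup_{z\to\infty}|\widetilde T(z)|+Ce^{-r}\omega^e_T(R).
$$
If $\chi$ is symplectic, then also $\kappa_T(r)\le e^{Cr^2}\sup|\widetilde T|+Ce^{-r}\omega_T(R)$.
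\end{prop}

\begin{proof}
We first bound $K_T$ outside the tube. Since $\langle e_0,e_u\rangle=1$, the mean value property gives
$$
P_{B_1}\varphi=\int_{B_1}e^{-\pi|u|^2}e_u\,du=c\varphi
$$
with $c>0$. (This is a case of Daubechies' computation in \cite{D}.) By covariance, $P_{z+B_1}\pi(z)\varphi=c\pi(z)\varphi$. Hence $c^2K_T(w,z)=\langle P_{w+B_1}TP_{z+B_1}\pi(z)\varphi,\pi(w)\varphi\rangle$, and \eqref{Synthesis} gives
\begin{equation}\label{OffTube}
|K_T(w,z)|\lesssim\nu(w-\chi(z))\,\omega_T\big(R,(|w|-1)_+\big)\qquad\text{if }|w-\chi(z)|\ge r .
\end{equation}

Take $\theta,b,\rho_0$ from Lemma \ref{Uniform}, and define
\begin{gather*}
\mathcal A(a)=\sup_{|v|\le r}|K_T(\chi(a)+v,a)|,\qquad\beta(a)=\sup_{|z-a|\le br}|\widetilde T(z)|,\\
M(a)=\sup\{|K_T(w,z)|:|z-a|\le br,\ |w-\chi(a)|\le br\}.
\end{gather*}
Then $\kappa_T(r)=\sup\mathcal A$ and $\kappa^e_T(r)=\limsup_{a\to\infty}\mathcal A(a)$. Let $|a|\ge\rho_0$ and $\eta\in(0,1)$. By \eqref{Bargmann}, \eqref{UniformEq}, and the weighted arithmetic-geometric mean inequality,
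$$
\mathcal A(a)\le e^{\pi b^2r^2/2}\beta(a)^{\theta/\ell(r)}M(a)^{1-\theta/\ell(r)}\le\eta M(a)+\big(\eta^{-1}e^{\pi b^2r^2/2}\big)^{\ell(r)/\theta}\beta(a).
$$
The points in the definition of $M(a)$ satisfy $|w-\chi(z)|\le(1+\lambda)br$, so $\nu(w-\chi(z))\lesssim e^r$ by \eqref{Basic}. Separating those inside the tube from those outside, and using \eqref{OffTube}, we get
$$
M(a)\le\sup_{|a'-a|\le br}\mathcal A(a')+Ce^r\omega_T\big(R,(|\chi(a)|-br-1)_+\big).
$$
Choose $\eta=\frac12e^{-(1+\lambda)br-2r}$. Then, for $|a|\geq\rho_0$,
\begin{equation}\label{Recursion}
\mathcal A(a)\le\tfrac12e^{-(1+\lambda)br}\sup_{|a'-a|\le br}\mathcal A(a')+\mathcal E(a),
\end{equation}
where
$$
\mathcal E(a)=e^{Cr^2\ell(r)}\beta(a)+Ce^{-r}\omega_T\big(R,(|\chi(a)|-br-1)_+\big).
$$

We do not yet know that $\mathcal A$ is bounded, so we absorb the first term with a weight. Fix $\rho\ge\rho_0$ and $a_0\in\R^{2n}$, and put
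$$
G=\sup_a\mathcal A(a)e^{-(1+\lambda)|a-a_0|}.
$$
This is finite by \eqref{Apriori}. Using \eqref{Recursion} for $|a|\ge\rho$ and \eqref{Apriori} for $|a|<\rho$, we find
$$
G\le\tfrac12G+\sup_{|a|\ge\rho}\mathcal E(a)+C_{T,r,\rho}\,e^{-|a_0|}.
$$
Since $\mathcal A(a_0)\le G$, the first assertion follows on letting $a_0\to\infty$ and then $\rho\to\infty$. If $\chi$ is symplectic, we may take $\rho=0$. The last term is then absent, and the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Part (3) is contained in Lemmas \ref{Elementary} and \ref{Uniform}. The necessity of all the conditions in (1) and (2) follows from Lemma \ref{Elementary}, applied with Gaussian windows in the case of $\widetilde T$. We prove sufficiency.

(1) Suppose that $\omega_T(R)<\infty$, where we may assume $R\geq1$, and that $K_T$ is bounded on tubes. Proposition \ref{TubeProp} with $\rho=0$ and Lemma \ref{Elementary} show that $T$ is bounded. This applies when $T$ is quasi-localized and weakly compact, because $K_T$ is continuous. In that case, letting $\rho\to\infty$ in Proposition \ref{TubeProp} gives $\|T\|_e\lesssim\omega_T^e(R)$ for all $R\ge1$. Hence $\|T\|_e=0$.

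(2) Let $g_1=g_2=\varphi$ and $\omega_T(R)<\infty$. If $\widetilde T$ is bounded, Proposition \ref{GraphProp} shows that $\kappa^e_T(r)<\infty$ for all $r$. By continuity, $K_T$ is bounded on tubes. If $\widetilde T$ vanishes at infinity, then $\kappa^e_T(r)\lesssim e^{-r}\omega_T(R)$ for large $r$. As $\kappa_T^e$ is nondecreasing, it vanishes identically. Both statements now follow from (1).

Finally, let $g_1,g_2$ be arbitrary, let $T$ be bounded, and let $\widetilde T$ vanish at infinity. Denote by $K^\varphi_T$ the matrix with Gaussian windows. By Lemma \ref{Elementary} and the preceding paragraph, $|K_T^\varphi(w,z)|\lesssim\|T\|\nu(w-\chi(z))$, and $K^\varphi_T$ vanishes at infinity in every tube. By \eqref{Inversion},
$$
|K_T(w,z)|\le\iint|V_\varphi g_1(u)|\,|V_\varphi g_2(v)|\,|K_T^\varphi(w+v,z+u)|\,du\,dv .
$$
As $(w,z)\to\infty$ in a fixed tube, the integrand tends to zero pointwise. By \eqref{Basic}, it is dominated by a multiple of $e^{-(|u|+|v|)/2}$. So $T$ is weakly compact for the windows $g_1,g_2$, and (1) applies.
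\end{proof}

\begin{proof}[Proof of Theorem \ref{QuantThm}]
Take $r=\max(C_0,\lambda+2)R$, and insert Proposition \ref{GraphProp} into Proposition \ref{TubeProp}. Since $\nu(B_r)\lesssim e^r$, the coefficient of $\omega_T(R)$, or of $\omega^e_T(R)$, stays bounded. Lemma \ref{Elementary} converts the resulting inequalities into the stated ones, and it also gives the converse estimate.
\end{proof}

\subsection{Sharpness}
The examples come from placing copies of one finite rank operator far apart along the graph. In this subsection, $g_1=g_2=\varphi$.

\begin{lemma}\label{Construction}
Suppose that $|a_{j+1}|\ge4|a_j|\ge4$ and $\chi_{a_j}\to\psi$ locally uniformly. Let $F$ be a polynomial on $\C^{2n}$, and put $H(w,z)=|F(z,\bar w)|e^{-\pi(|z|^2+|w|^2)/2}$. There is a localized operator $T$ such that
\begin{gather*}
|K_T(w,z)|\le\sum_jH(w-\chi(a_j),z-a_j),\qquad\lim_{j\to\infty}|K_T(\chi(a_j)+w,a_j+z)|=H(w,z),\\
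\limsup_{z\to\infty}|\widetilde T(z)|\le\sup_uH(\psi(u),u).
\end{gather*}
\end{lemma}

\begin{proof}
We have $e_z=\sum_\alpha(\pi^{|\alpha|}/\alpha!)^{1/2}z^\alpha h_\alpha$, where the $h_\alpha\in\St$ are the orthonormal Hermite functions. So some finite linear combination $Q$ of the operators $\langle\cdot,h_\alpha\rangle h_\beta$ satisfies $\langle Qe_z,e_{\bar\zeta}\rangle=F(z,\zeta)$. Put
$$
T=\sum_j\pi(\chi(a_j))Q\pi(a_j)^* .
$$
By \eqref{Basic}, the series converges in the norm of operators from $\St$ to $L^2$. The matrix of its $j$th term has modulus $H(w-\chi(a_j),z-a_j)$, which proves the first inequality.

We have $H(w,z)\le C_Fe^{-|w|^2-|z|^2}$ and $|w-\chi(z)|\le|w-\chi(a_j)|+\lambda|z-a_j|$. It follows that $|K_T(w,z)|\lesssim C_Fe^{-|w-\chi(z)|^2/(4\lambda^2)}$, so $T$ is localized.

As $z\to\infty$, the sum of all the terms except one with $a_j$ nearest to $z$ tends to zero, uniformly in $w$. This gives the stated limit. It also gives the last inequality, since $H(\chi_{a_j}(u),u)\to H(\psi(u),u)$ uniformly in $u$.
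\end{proof}

\begin{proof}[Proof of Theorem \ref{SharpThm}]
(1) Let $\psi$ be a limit map with $\det\partial\psi=0$ almost everywhere. If $\chi$ is linear, then $\psi=\chi$. If $n=1$, then $\bar\psi$ is entire by Weyl's lemma, and since it is Lipschitz, $\psi(z)=c\bar z$. In both cases $\psi(z)=A_1z+A_2\bar z$ with $A_1$ singular.

Choose $v\ne0$ with $v^{t}\overline{A_1}=0$. The nonzero polynomial $F(z,\zeta)=v^t(\zeta-\overline{A_2}z)$ vanishes on $\Gamma(\psi)$. After passing to a subsequence of the points defining $\psi$, Lemma \ref{Construction} gives a localized $T$ with $\widetilde T\to0$ that is not weakly compact. By Theorem \ref{MainThm}, it is not compact.

(2) We may take $\nu\equiv1$. Let $\chi$ be the identity, and let $T=\pi(u)$ with $|u|=R/2$. Then $\|T\|_e=1$ and $|K_T(w,z)|=e^{-\pi|w-z-u|^2/2}$. Thus $|\widetilde T|\equiv e^{-\pi R^2/8}$, and Lemma \ref{Elementary} shows that $\omega_T(R)\to0$ along this family as $R\to\infty$. The coefficient of $\limsup|\widetilde T|$ in \eqref{EssEst} must therefore be at least $\frac12e^{\pi R^2/8}$ for large $R$.

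Now let $n=1$ and $\chi(z)=\bar z+\frac12\sin(\operatorname{Re}z)$. Its limit maps are the maps $\chi_a$, and $\partial\chi=\frac14\cos(\operatorname{Re}z)$, so $\chi$ is nondegenerate. For $k\in\N$, apply Lemma \ref{Construction} with
$$
a_j=2\pi4^j,\qquad\psi=\chi,\qquad F(z,\zeta)=\Big(\frac{\pi e}{2k}\Big)^{k/2}(\zeta-z)^k ,
$$
and call the resulting operator $T_k$. Here
$$
H(w,z)=f_k(|w-\bar z|)e^{-\pi|w+\bar z|^2/4},\qquad f_k(t)=\Big(\frac{\pi e}{2k}\Big)^{k/2}t^ke^{-\pi t^2/4},
$$
and $\max H=\max f_k=1$. The space $X_\chi$ is $L^2$ with an equivalent norm, and $\pi(a_j+z)\varphi\to0$ weakly. Hence $\|T_k\|_e\gtrsim1$. Since $|\chi(z)-\bar z|\le1/2$,
$$
\limsup|\widetilde T_k|\le\Big(\frac{\pi e}{8k}\Big)^{k/2}.
$$

The points $a_j=\chi(a_j)$ are real, so $|K_{T_k}(w,z)|\lesssim f_k(|w-\bar z|)$ uniformly in $k$. For $t\ge2\sqrt k$,
$$
f_k(t)=2^kf_k(t/2)e^{-3\pi t^2/16}\le e^{-t^2/4}.
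$$
By Lemma \ref{Elementary}, $\omega_{T_k}(R_k)\to0$ for $R_k=2\sqrt k+1$. For large $k$, the coefficient of $\limsup|\widetilde T|$ at $R=R_k$ must therefore be at least $e^{cR_k^2\log R_k}$, with $c>0$.
\end{proof}

\section{Applications to Fourier integral operators}\label{Apps}

A real phase $\Phi\in C^\infty(\R^{2n})$ is tame if its derivatives of order at least two are bounded and $\inf|\det\partial_x\partial_\eta\Phi|>0$. Its canonical transformation is defined by
$$
\chi\big(\nabla_\eta\Phi(x,\eta),\eta\big)=\big(x,\nabla_x\Phi(x,\eta)\big),
$$
and is a symplectic bi-Lipschitz diffeomorphism \cite{CNR,CGN}. A symbol belongs to $M^{\infty,1}_{1\otimes\nu_S}(\R^{2n})$ if
$$
H_\sigma(u):=\sup_{Z\in\R^{2n}}|V_\varphi\sigma(Z,u)|
$$
lies in $L^1_{\nu_S}(\R^{2n})$. For $S\geq0$, this Banach space embeds in $L^\infty$. In this section $g_1=g_2=\varphi$, $\nu=\nu_s$, and $\alpha=n|1/p-1/q|$.

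\subsection{Boundedness and compactness}
The first lemma is a form of the almost diagonalization in \cite{CNR,CN}. For $w=(x,\xi)$ and $z=(y,\eta)$, put
$$
\Theta(w,z)=(\xi,y)-\nabla\Phi(x,\eta).
$$

\begin{lemma}\label{FIOKernel}
Let $S\geq0$, $\sigma\in M^{\infty,1}_{1\otimes\nu_S}$, and $T=T_{\sigma,\Phi}$. For every $N>S+2n$,
$$
|K_T(w,z)|\le H(\Theta(w,z)),\qquad\text{where}\quad H=C_NH_\sigma*(1+|\cdot|)^{-N}\in L^1_{\nu_S}\cap C_0 .
$$
Moreover, $K_T\in C_0(\R^{4n})$ if and only if $V_\varphi\sigma\in C_0(\R^{4n})$.
\end{lemma}

\begin{proof}
The definition of $T$ gives
$$
|K_T(w,z)|=\big|V_\varphi(\sigma e^{2\pi i\Phi})\big((x,\eta),(\xi,y)\big)\big| .
$$
Let $\Phi_Z(U)=\Phi(Z+U)-\Phi(Z)-\nabla\Phi(Z)\cdot U$. By tameness, the windows $G_Z^\pm=e^{\mp2\pi i\Phi_Z}\varphi$ form a bounded subset of $\mathcal S(\R^{2n})$. For any $a\in L^\infty(\R^{2n})$, a change of window gives
$$
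|V_\varphi(ae^{\pm2\pi i\Phi})(Z,\Xi)|=|V_{G^\pm_Z}a(Z,\Xi\mp\nabla\Phi(Z))|\le(|V_\varphi a|*W)(Z,\Xi\mp\nabla\Phi(Z)),
$$
where $W=\sup_{Z,\pm}|V_{G^\pm_Z}\varphi|$ decays faster than any power. Taking $a=\sigma$ and the upper sign proves the estimate.

The maps $(Z,\Xi)\mapsto(Z,\Xi\mp\nabla\Phi(Z))$ are homeomorphisms. So the same inequality shows that multiplication by $e^{2\pi i\Phi}$ and by $e^{-2\pi i\Phi}$ both preserve the property $V_\varphi a\in C_0$. This proves the last assertion.
\end{proof}

The next lemma is the source of the exponent $\alpha$.

\begin{lemma}\label{Displacement}
Let $C_1\geq1$ and $D\in\N$. Let $h\ge0$ be measurable, with $h(w)\le C_1e^{C_1|w-w'|}h(w')$ for all $w,w'\in\R^{2n}$. Let $\tau$ be a $C_1$-bi-Lipschitz map of $\R^{2n}$ with $|\tau(w)-w|\le D$ for all $w$. Then
$$
\|h\circ\tau\|_{L^{p,q}}\le C D^\alpha\|h\|_{L^{p,q}},
$$
where $C$ depends only on $C_1,n,p,q$.
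\end{lemma}

\begin{proof}
For $k\in\Z^n$, let $\Sigma_k=\R^n\times D(k+[0,1)^n)$. Both $h$ and $h\circ\tau$ are comparable to a constant on each unit cube. Comparing the $\ell^p$ and $\ell^q$ norms on a set of $D^n$ points gives
\begin{align*}
\|h\circ\tau\|_{L^{p,q}(\Sigma_k)}&\lesssim D^{n(1/q-1/p)_+}\|h\circ\tau\|_{L^p(\Sigma_k)},\\
\|h\|_{L^p(\Sigma_k)}&\lesssim D^{n(1/p-1/q)_+}\|h\|_{L^{p,q}(\Sigma_k)}.
\end{align*}
A change of variables gives $\|h\circ\tau\|_{L^p(\Sigma_k)}\lesssim\sum_{|k'-k|_\infty\le1}\|h\|_{L^p(\Sigma_{k'})}$. Combine the three inequalities and take the $\ell^q$ norm in $k$.
\end{proof}

\begin{prop}\label{FIOQuasi}
Let $S=s+\alpha$, and let $T$ and $H$ be as in Lemma \ref{FIOKernel}. For $R\geq0$,
$$
\omega_T(R)\lesssim\int_{|u|\ge R/(2\lambda)}H(u)\nu_S(u)\,du .
$$
\end{prop}

\begin{proof}
By the definition of $\chi$, the equation $\Theta(w,z)=u=(u_1,u_2)$ is equivalent to
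$$
z=z_u(w):=\chi^{-1}\big(w-(0,u_1)\big)+(u_2,0).
$$
For fixed $w$, the map $u\mapsto z_u(w)$ is therefore a bijection, and it is $2\lambda$-Lipschitz. For fixed $u$, the map $\tau_u=\chi\circ z_u$ is $\lambda^2$-bi-Lipschitz and satisfies $|\tau_u(w)-w|\le2\lambda|u|$. In particular,
\begin{equation}\label{ThetaLower}
|w-\chi(z)|\le2\lambda|\Theta(w,z)| .
\end{equation}

Let $\|f\|_{X_\chi}\le1$, and put $h=m\cdot\big(|V_\varphi f\circ\chi^{-1}|*e^{-|\cdot|/\lambda}\big)$. This function satisfies the hypothesis of Lemma \ref{Displacement} with a constant independent of $f$, and $\|h\|_{L^{p,q}}\lesssim1$. By \eqref{Inversion} and \eqref{Basic}, $m\,|V_\varphi f\circ\chi^{-1}|\lesssim h$. Also, $m(w)\lesssim\nu_s(u)m(\tau_u(w))$. The substitution $z=z_u(w)$ now gives
$$
m(w)\int_{|w-\chi(z)|\ge R}|K_T(w,z)|\,|V_\varphi f(z)|\,dz\lesssim\int_{|u|\ge R/(2\lambda)}H(u)\nu_s(u)h(\tau_u(w))\,du .
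$$
By Lemma \ref{Displacement}, $\|h\circ\tau_u\|_{L^{p,q}}\lesssim\nu_\alpha(u)$. Minkowski's inequality and \eqref{Tail} complete the proof.
\end{proof}

\subsection{Optimality of the symbol class}

\begin{prop}\label{FIOSharp}
If $0\le S<s+\alpha$, then there are a tame phase $\Phi$, a $\nu_s$-moderate weight $m$, and a symbol $\sigma\in M^{\infty,1}_{1\otimes\nu_S}$ for which $T_{\sigma,\Phi}$ is not bounded from $X_\chi$ to $X$.
\end{prop}

\begin{proof}
Choose a smooth real function $\Psi$ on $\R^n$ that is homogeneous of degree two for $|x|\ge1$. In that region, require that $\Psi(x)=|x|^2/2$ when $x_1\ge|x|/2$, and that $\Psi(x)=0$ when $x_1\le-|x|/2$. The phase $\Phi(x,\eta)=x\cdot\eta+\Psi(x)$ is tame, and $U=T_{1,\Phi}$ is multiplication by $e^{2\pi i\Psi}$. Let $m(x,\xi)=(1+|\xi|)^t$, where $t=s$ if $q\le p$ and $t=-s$ if $q>p$.

By Lemma \ref{FIOKernel} and \eqref{ThetaLower}, $|K_U(w,z)|\le C_N(1+|w-\chi(z)|)^{-N}$ for every $N$. Since $U$ is unitary,
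$$
|V_\varphi f(z)|\le\int|V_\varphi(Uf)(w)|\,|K_U(w,z)|\,dw ,
$$
and so $\|f\|_{X_\chi}\lesssim\|Uf\|_X$ for $f\in\mathcal S(\R^n)$.

Suppose that every symbol in $M^{\infty,1}_{1\otimes\nu_S}$ gives a bounded operator. By the closed graph theorem, the operator norm is controlled by the norm of the symbol. The symbol $e^{-2\pi iv\cdot\eta}$ has norm $O(\nu_S(v))$ and gives the operator $U\pi(v,0)$. Therefore
\begin{equation}\label{Translate}
\|U\pi(v,0)f\|_X\lesssim(1+|v|)^S\|Uf\|_X .
\end{equation}
This holds for all $f\in\mathcal S(\R^n)$, because $P_{B_j}f\to f$ in $\mathcal S(\R^n)$.

Take $f_0\in C_c^\infty(\R^n)$ supported in the unit ball and equal to $1$ for $|x|\le1/2$. For large $D$, let $x_D=(4D,0,\dots,0)$ and $f_\pm(x)=f_0((x\mp x_D)/D)$. These functions are translates of each other by vectors of length $8D$. We have $Uf_-=f_-$ and $Uf_+=e^{\pi i|\cdot|^2}f_+$, whence
$$
|V_\varphi(Uf_+)(x,\xi)|=|V_{g}f_+(x,\xi-x)|,\qquad g=e^{-\pi i|\cdot|^2}\varphi .
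$$
Let $g_0$ be either $g$ or $\varphi$. The derivatives of $f_\pm$ are bounded uniformly in $D$, so integration by parts gives
$$
|V_{g_0}f_\pm(x,\xi)|\le C_N\big(1+(|x\mp x_D|-D)_+\big)^{-N}(1+|\xi|)^{-N}.
$$
Since $\int g_0\ne0$, we also have $|V_{g_0}f_\pm(x,\xi)|\gtrsim1$ for $|x\mp x_D|\le D/4$ and $|\xi|\le c$, with $c>0$ independent of the large parameter $D$. Integrating these bounds in $x$ and then in $\xi$ yields
$$
\|Uf_-\|_X\approx D^{n/p},\qquad\|Uf_+\|_X\approx D^{t+n/q}.
$$
Apply \eqref{Translate} with $f=f_-$ and $v=2x_D$ if $q\le p$, and with $f=f_+$ and $v=-2x_D$ if $q>p$. In both cases we get $D^{s+\alpha}\lesssim D^S$, which is false for large $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FIOThm}]
By Proposition \ref{FIOQuasi} and Lemma \ref{Elementary}, $T=T_{\sigma,\Phi}$ is bounded and quasi-localized. Since $\chi$ is symplectic, Theorem \ref{MainThm} shows that (1), (3), and weak compactness are equivalent.

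By Lemma \ref{FIOKernel} and \eqref{ThetaLower}, the supremum of $|K_T|$ outside the tube of radius $r$ tends to zero as $r\to\infty$. So $T$ is weakly compact if and only if $K_T\in C_0(\R^{4n})$. By Lemma \ref{FIOKernel}, this is equivalent to (2). The final assertion is Proposition \ref{FIOSharp}.
\end{proof}

\end{document}
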